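\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf A complete binary Darboux transformation for the KdV equation with self-consistent sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized binary Darboux transformation (GBDT) of Zeng, Shao and Xue gives solutions of the KdV equation with $N$ self-consistent sources that contain $N$ arbitrary functions of time. We construct a GBDT with $2N$ arbitrary functions, in which the spectral parameters may also depend on time. It is expressed by a Fredholm determinant over the elapsed time interval. The transformation is complete: on a compact $x$-interval and for a short time, every smooth solution of the equation with sources comes from exactly one KdV solution and one set of $2N$ functions. We find $N$ quantities that vanish on all solutions produced from the KdV equation by the earlier GBDT and are arbitrary for the new one. The zero seed yields positons and negatons with infinitely many real poles.
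\end{abstract}

\section{Introduction}

The KdV equation with self-consistent sources (KdVES) has been integrated by inverse scattering for decaying potentials \cite{Mel,LL,LZM}, also with moving eigenvalues \cite{HH}, and has been studied for periodic potentials in \cite{GT}. Darboux transformations need no boundary conditions. Building on \cite{ZMS}, Zeng, Shao and Xue \cite{ZSX} let the integration constants of the binary Darboux transformation depend on $t$. Their GBDT creates $N$ sources, contains $N$ arbitrary functions, and gives positons and negatons analogous to those of \cite{Mat,RSK}. Later work added complexitons \cite{Ma}, Wronskian transformations with one function for each new source \cite{LYZ}, and matrix versions \cite{CDM}.

The KdVES has no evolution equation for its sources. Each source solves a second order equation in $x$, so one expects the general solution to contain $2N$ functions of $t$. It is noted in \cite{CDM} that a class of solutions with sources can be mapped back to source-free solutions. We know of no earlier transformation that reaches all solutions.

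In this paper we construct such a transformation (Theorem \ref{T1}) and prove that it reaches every smooth solution exactly once, locally in time (Theorem \ref{T2}). We also identify the obstruction that confines the earlier GBDT to a proper subclass (Theorem \ref{T3}).

Several tools are taken from earlier work. Darboux transformations based on an operator identity go back to Marchenko \cite{Mar} and Sakhnovich \cite{Sakh}, and appear in A.~Melnikov's KdV vessels \cite{AM}. Lemma \ref{L1} is a version of these results. Rybkin \cite{Ryb} gave a continuous binary Darboux transformation for the source-free equation. We also use Liv\v{s}ic's triangular model \cite{BL}, Krein's differentiation of a resolvent with respect to the end of the interval \cite{GK}, and Birkhoff factorization, whose relation to Darboux transformations is explained in \cite{TU}. The new step is to take a triangular model whose variable is the time itself, and to truncate it at the present time.

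Section 2 contains the transformation. Section 3 proves its completeness and compares it with the earlier ones. Positon and negaton solutions are treated in section 4.

\section{The generalized binary Darboux transformation}

The KdVES of degree $N$ is
\begin{equation}\label{kdves}
u_t+6uu_x+u_{xxx}+4\sum_{j=1}^N\varphi_j\varphi_{j,x}=0,\qquad
\varphi_{j,xx}+(\lambda_j+u)\varphi_j=0 .
\end{equation}
We allow $\lambda_j=\lambda_j(t)$, and the $\lambda_j$ need not be distinct. All functions are $C^\infty$ and may be complex. They are defined on $\mathcal I\times[0,T]$, where $\mathcal I$ is an interval containing $0$. With $W(f,g)=fg_x-f_xg$, the Lax pair is \cite{ZSX}
\begin{equation}\label{lax}
\phi_{xx}+(\lambda+u)\phi=0,\qquad
\phi_t=A_0(\lambda,u)\phi+\sum_{j=1}^N\frac{\varphi_jW(\varphi_j,\phi)}{\lambda_j-\lambda},
\end{equation}
where $A_0(\lambda,u)\phi=u_x\phi+(4\lambda-2u)\phi_x$. Its compatibility condition is
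$$u_t=\tfrac12B_{xxx}+2(\lambda+u)B_x+u_xB,\qquad B=4\lambda-2u+\sum_j\frac{\varphi_j^2}{\lambda_j-\lambda}.$$
This is the first equation of (\ref{kdves}), whether or not $\lambda_j$ depends on $t$.

For $Y=(\phi,\phi_x)^T$ the pair reads $Y_x=\mathcal UY$, $Y_t=(\mathcal V+\mathcal S)Y$, with
$$\mathcal U=\begin{pmatrix}0&1\\-\lambda-u&0\end{pmatrix},\qquad
\mathcal V=\begin{pmatrix}u_x&4\lambda-2u\\u_{xx}-(4\lambda-2u)(\lambda+u)&-u_x\end{pmatrix},$$
\begin{equation}\label{S}
\mathcal S=\sum_j\frac{y_jy_j^TJ}{\lambda_j-\lambda}+\sum_j\varphi_j^2\,E,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad E=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\end{equation}
and $y_j=(\varphi_j,\varphi_{j,x})^T$. We shall use $P^TJP=J$ for $\det P=1$. A fundamental matrix is \emph{normalized} if it equals $I$ at $(x,t)=(0,0)$.

Throughout this section $u$ solves the KdV equation. The normalized fundamental matrix $\Psi$ of its source-free pair is entire in $\lambda$. We write $(\psi_1,\psi_2)$ for its first row. If $f$ and $g$ solve this pair with parameters $\lambda$ and $\mu$, differentiation gives
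\begin{equation}\label{dW}
dW(f,g)=(\lambda-\mu)\bigl\{fg\,dx+[4f_xg_x+(2u+4\lambda+4\mu)fg]\,dt\bigr\}.
\end{equation}
The form in braces is therefore closed, by continuity also for $\lambda=\mu$.

\medskip
\textbf{2.1 The binary transformation with an operator parameter.}
Let $\mathcal H$ be $\mathbb C^N$ with the bilinear form $\la g,h\ra=g^Th$, or $C([0,\sigma],\mathbb C^N)$ with $\la g,h\ra=\int_0^\sigma g^Th\,ds$. Transposes refer to this form, and $g\otimes h$ is the operator $v\mapsto g\la h,v\ra$. Let $\Lambda$ and $\Lambda^T$ be bounded and independent of $x,t$. Suppose that $F(x,t)\in\mathcal H$ and $\Omega(x,t)=\Omega(x,t)^T$ satisfy
\begin{subequations}\label{node}
\begin{gather}
F_{xx}+(\Lambda+u)F=0,\qquad F_t=A_0(\Lambda,u)F,\label{nodea}\\
\Omega_x=-F\otimes F,\quad
\Omega_t=-4F_x\otimes F_x-2uF\otimes F-4\Lambda F\otimes F-4F\otimes\Lambda F,\label{nodeb}\\
\Lambda\Omega-\Omega\Lambda^T=F_x\otimes F-F\otimes F_x .\label{nodec}
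\end{gather}
\end{subequations}
Let $\phi$ solve the source-free pair, with $\lambda$ outside the spectrum of $\Lambda$. Where $\Omega$ is invertible, put
\begin{equation}\label{def}
\begin{gathered}
\Phi=\Omega^{-1}F,\qquad p=\la F,\Phi\ra,\qquad \tilde u=u-2p_x,\\
\omega=(\Lambda-\lambda)^{-1}W(F,\phi),\qquad\tilde\phi=\phi+\la\Phi,\omega\ra .
\end{gathered}
\end{equation}

\begin{lemma}\label{L1}
The function $\tilde u$ solves the KdV equation, $\tilde\phi$ solves its source-free pair, and
\begin{gather}
\Phi_{xx}+(\Lambda^T+\tilde u)\Phi=0,\qquad\Phi_t=A_0(\Lambda^T,\tilde u)\Phi,\label{Phi}\\
(\Lambda^T-\lambda)\Omega^{-1}\omega=W(\Phi,\tilde\phi).\label{res}
\end{gather}
\end{lemma}

\textbf{Proof.} Put $X=\Omega^{-1}F_x$, $q=\la F,X\ra$, $r=\la F_x,X\ra$ and $m=\la\Lambda F,\Phi\ra$. Equation (\ref{nodec}) is equivalent to
\begin{equation}\label{inv}
\Omega^{-1}\Lambda=\Lambda^T\Omega^{-1}+X\otimes\Phi-\Phi\otimes X .
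\end{equation}
Hence $\Omega^{-1}\Lambda F=\Lambda^T\Phi+pX-q\Phi$ and $\Omega^{-1}\Lambda F_x=\Lambda^TX+qX-r\Phi$. Since $(\Omega^{-1})_x=\Phi\otimes\Phi$, we get
$$\Phi_x=X+p\Phi,\qquad X_x=-\Lambda^T\Phi-pX+(2q-u)\Phi,$$
$$p_x=2q+p^2,\qquad q_x=r-m+pq-up .$$
These give the first equation of (\ref{Phi}), together with
\begin{equation}\label{ux}
\tilde u_x=u_x+2(u+\tilde u)p-4r-4pq+4m .
\end{equation}
Next, $\Phi_t=\Omega^{-1}(F_t-\Omega_t\Phi)$ equals
$$4\Lambda^T\Phi_x+(4p_x-2u)X+(u_x+2up-4r-4pq+4m)\Phi .$$
Substituting $X=\Phi_x-p\Phi$ and using (\ref{ux}), we obtain the second equation of (\ref{Phi}).

The computation that gives (\ref{dW}) also gives
$$\omega_x=F\phi,\qquad\omega_t=4F_x\phi_x+(2u+4\lambda+4\Lambda)F\phi .$$
Thus $\tilde\phi_x=\phi_x+p\phi+\la\Phi_x,\omega\ra$. Using (\ref{Phi}) and $\Lambda\omega=\lambda\omega+W(F,\phi)$, we find
\begin{align*}
\tilde\phi_{xx}+(\lambda+\tilde u)\tilde\phi&=(\tilde u-u+2p_x)\phi,\\
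\tilde\phi_t-A_0(\lambda,\tilde u)\tilde\phi&=2(\tilde u-u+2p_x)\phi_x\\
&\quad+[u_x-\tilde u_x+2(u+\tilde u)p-4r-4pq+4m]\phi .
\end{align*}
Both right-hand sides vanish.

Define the Darboux matrix $D$ by $(\tilde\phi,\tilde\phi_x)^T=D(\phi,\phi_x)^T$. It is holomorphic outside the spectrum of $\Lambda$, and
\begin{equation}\label{D}
D=I+pE+O(\lambda^{-1}),\qquad D_{12}=-p\lambda^{-1}+O(\lambda^{-2}).
\end{equation}
For large $\lambda$ it is invertible. The pair for $\tilde u$ then has two independent solutions, so $\tilde u$ solves the KdV equation. Finally, apply (\ref{inv}) to $\omega$ and use $\phi_x+\la X,\omega\ra=\tilde\phi_x-p\tilde\phi$. This gives (\ref{res}). $\square$

\medskip
\textbf{2.2 The transformation with $2N$ arbitrary functions.}
Take arbitrary functions $a,b:[0,T]\to\mathbb C^N$, and let $\ell(s)=\mathrm{diag}(\lambda_1(s),\dots,\lambda_N(s))$. Define
\begin{equation}\label{Lam}
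(\Lambda g)(s)=\ell(s)g(s)+\int_0^s\bigl[b(s)a(\xi)^T-a(s)b(\xi)^T\bigr]g(\xi)\,d\xi .
\end{equation}
The integral term is a Volterra operator, so the spectrum of $\Lambda$ lies in the set of values of the $\lambda_j$. Put
\begin{equation}\label{F}
F(x,t)=\psi_1(x,t,\Lambda)a+\psi_2(x,t,\Lambda)b,
\end{equation}
\begin{equation}\label{K}
\begin{split}
K(x,t)=-\int_{(0,0)}^{(x,t)}\bigl\{F\otimes F\,dx+[&4F_x\otimes F_x+2uF\otimes F\\
&+4\Lambda F\otimes F+4F\otimes\Lambda F]\,dt\bigr\}.
\end{split}
\end{equation}
The functions $\psi_i(x,t,\Lambda)$ are defined by their Taylor series in $\lambda$. These converge in operator norm on every $C^k[0,T]$, so $F(x,t;s)$ is smooth.

Identity (\ref{dW}) is an identity between entire functions of $\lambda$ and $\mu$. It remains true when $\lambda$ is replaced by left multiplication by $\Lambda$, and $\mu$ by right multiplication by $\Lambda^T$, because these operations commute. Hence (\ref{K}) does not depend on the path. The operator $K$ has a smooth kernel with $K(s,\xi)^T=K(\xi,s)$.

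For $0\le\sigma\le T$, restrict everything to $[0,\sigma]$. By the triangular form of $\Lambda$, this commutes with applying $\Lambda$ or its resolvent. On $[0,\sigma]$ put
$$\Omega=I+K,\qquad\tau(x,t,\sigma)=\det(I+K),$$
where $\det$ is the Fredholm determinant. Where $\tau\ne0$, the function $\Phi=\Omega^{-1}F$ is the solution of
\begin{equation}\label{fred}
\Phi(s)+\int_0^\sigma K(x,t;s,\xi)\Phi(\xi)\,d\xi=F(x,t;s).
\end{equation}
Rescaling $[0,\sigma]$ to $[0,1]$ shows that it is smooth in all variables, up to $\sigma=0$.

\begin{theorem}\label{T1}
Let $u$ solve the KdV equation, and let $a_j(t),b_j(t),\lambda_j(t)$, $j=1,\dots,N$, be arbitrary. Wherever $\tau(x,t,t)\ne0$, the functions
\begin{equation}\label{main}
\bar u=u+2\partial_x^2\ln\tau(x,t,t),\qquad
(\bar\varphi_1,\dots,\bar\varphi_N)^T=\Phi(s)\big|_{s=\sigma=t}
\end{equation}
solve the KdVES (\ref{kdves}), and $\bar\phi=\tilde\phi|_{\sigma=t}$ solves its Lax pair (\ref{lax}). Moreover $\bar u(x,0)=u(x,0)$. Real data give real solutions.
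\end{theorem}

\textbf{Proof.} First fix $\sigma$. Equations (\ref{nodea}) and (\ref{nodeb}) hold by construction. The transpose of (\ref{Lam}) is
$$(\Lambda^Tg)(s)=\ell(s)g(s)+\int_s^\sigma\bigl[a(s)b(\xi)^T-b(s)a(\xi)^T\bigr]g(\xi)\,d\xi .$$
Therefore
\begin{equation}\label{end}
\Lambda-\Lambda^T=b\otimes a-a\otimes b,\qquad(\Lambda^Tg)(\sigma)=\ell(\sigma)g(\sigma).
\end{equation}
At $(x,t)=(0,0)$ we have $F=a$, $F_x=b$ and $\Omega=I$, so (\ref{nodec}) holds there. By (\ref{dW}) its two sides have the same differential, so it holds everywhere.

Thus Lemma \ref{L1} applies. Since $\partial_x\ln\tau=\mathrm{tr}(\Omega^{-1}\Omega_x)=-p$, the function $\tilde u=u+2\partial_x^2\ln\tau$ solves the KdV equation for each $\sigma$. Let $\tilde\varphi_j(x,t,\sigma)$ be the components of $\Phi(\sigma)$. Evaluating (\ref{Phi}) at $s=\sigma$ and using (\ref{end}), we get
\begin{equation}\label{src}
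\tilde\varphi_{j,xx}+(\lambda_j(\sigma)+\tilde u)\tilde\varphi_j=0,\qquad
\tilde\varphi_{j,t}=A_0(\lambda_j(\sigma),\tilde u)\tilde\varphi_j .
\end{equation}

Now vary $\sigma$. Let $h$ be independent of $\sigma$, and put $w=\Omega^{-1}h$. Differentiating the integral equation for $w$ gives $w_\sigma=-\Omega^{-1}[K(\cdot,\sigma)w(\sigma)]$. Hence
$$\partial_\sigma\la F,\Omega^{-1}h\ra
=\Bigl[F(\sigma)-\int_0^\sigma K(\sigma,\xi)\Phi(\xi)\,d\xi\Bigr]^Tw(\sigma)=\Phi(\sigma)^Tw(\sigma).$$
Take $h=F$ and then $h=\omega$. In the second case $w(\sigma)$ is found by evaluating (\ref{res}) at $s=\sigma$. The result is
\begin{equation}\label{sig}
p_\sigma=\sum_j\tilde\varphi_j^2,\qquad
\tilde\phi_\sigma=\sum_j\frac{\tilde\varphi_jW(\tilde\varphi_j,\tilde\phi)}{\lambda_j(\sigma)-\lambda}.
\end{equation}
In particular $\tilde u_\sigma=-4\sum_j\tilde\varphi_j\tilde\varphi_{j,x}$. On the diagonal $\sigma=t$ the total time derivative is $\partial_t+\partial_\sigma$. So Lemma \ref{L1}, (\ref{src}) and (\ref{sig}) give (\ref{kdves}) and (\ref{lax}). The last two assertions are immediate from the formulas. $\square$

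\medskip
\textbf{Example: a regular solution with a moving spectral parameter.}
The proof uses only (\ref{node}), the smoothness of the kernel of $\Omega-I$, and the triangular form of $\Lambda$. For $u=0$ and $N=1$ we may therefore take $\Lambda$ to be multiplication by $-\kappa(s)^2$, with $\kappa>0$, and
$$F(s)=\gamma(s)e^{4\kappa(s)^3t-\kappa(s)x},\qquad K(s,\xi)=\frac{F(s)F(\xi)}{\kappa(s)+\kappa(\xi)},$$
with $\gamma$ real. This is a kernel of the type used in \cite{Ryb}. Since $K=\int_x^\infty F\otimes F\,dx\ge0$, we have $\tau\ge1$. So (\ref{main}) is smooth for all $x$ and all $t\ge0$, and has $\lambda_1(t)=-\kappa(t)^2$.

\section{Completeness of the transformation}

In this section $\mathcal I$ is compact, the functions $\lambda_j(t)$ are fixed, and $\rho>\max|\lambda_j(t)|$. We call the data $(u,a,b)$ \emph{regular} if $\tau\ne0$ on $\mathcal I\times[0,T]^2$. Any data become regular after $T$ is decreased, because $\tau=1$ at $\sigma=0$. Put $c_j=(a_j,b_j)^T$, and define $G(t,\lambda)$ by
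\begin{equation}\label{G}
G_t=MG,\qquad G(0,\lambda)=I,\qquad M=\sum_j\frac{c_j(t)c_j(t)^TJ}{\lambda_j(t)-\lambda}.
\end{equation}
This matrix is unimodular and holomorphic for $|\lambda|\ge\rho$, and $G(t,\infty)=I$.

\medskip
\textbf{3.1 Every solution is obtained.}

\begin{lemma}\label{L2}
For regular data, the normalized fundamental matrix $\hat\Psi$ of the Lax pair of (\ref{main}) satisfies
$$\hat\Psi=D\Psi=HG,\qquad y_j=H(x,t,\lambda_j(t))\,c_j(t).$$
Here $D$ is the Darboux matrix at $\sigma=t$, $H$ is entire in $\lambda$, $\det D=\det H=1$, and $y_j=(\bar\varphi_j,\bar\varphi_{j,x})^T$.
\end{lemma}

\textbf{Proof.} Keep $\sigma$ free, and form $\tilde y_j$ and $\tilde{\mathcal S}$ from $\tilde\varphi_j$ and $\lambda_j(\sigma)$ as in (\ref{S}). By (\ref{sig}), $D_\sigma=\tilde{\mathcal S}D$. Also $D=I$ at $\sigma=0$, so $\det D=1$.

At $(x,t)=(0,0)$ we have $\Phi=a$, $X=b$ and $p=p_0(\sigma)=\int_0^\sigma a^Ta\,ds$. Hence $\tilde y_j=(I+p_0E)c_j(\sigma)$ there. It follows that $(I-p_0E)D(0,0,\sigma,\lambda)$ solves (\ref{G}) as a function of $\sigma$, so
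\begin{equation}\label{D0}
D(0,0,\sigma,\lambda)=(I+p_0E)G(\sigma,\lambda).
\end{equation}
For fixed $\sigma$, the matrix $H=D\Psi G(\sigma)^{-1}$ solves the source-free pair of $\tilde u$ and equals $I+p_0E$ at the origin. It therefore extends to an entire function of $\lambda$. By (\ref{src}), $\tilde y_j$ and $H(\lambda_j(\sigma))c_j(\sigma)$ solve the same linear system in $(x,t)$. They agree at the origin, so they are equal. Now put $\sigma=t$ and use Theorem \ref{T1}. $\square$

\begin{theorem}\label{T2}
Let $\bar u,\bar\varphi_1,\dots,\bar\varphi_N$ be any smooth solution of (\ref{kdves}) on $\mathcal I\times[0,T_0]$. There is $T>0$ such that on $\mathcal I\times[0,T]$ this solution is given by (\ref{main}) for exactly one set of regular data $(u,a,b)$. If the solution and the $\lambda_j$ are real, then so are the data.
\end{theorem}

\textbf{Proof.} Let $\mathcal W$ be the Banach algebra of $2\times2$ matrix functions on $|\lambda|=\rho$ with absolutely convergent Laurent series. Let $\mathcal W_+$ consist of the series in nonnegative powers, and $\mathcal W_-$ of those in negative powers. By the inverse function theorem, every $g\in\mathcal W$ near $I$ has factorizations $g=g_-g_+$ and $g=h_+h_-$. Here $g_+,h_+\in\mathcal W_+$ and $g_-,h_-\in I+\mathcal W_-$ are near $I$ and depend analytically on $g$. If $\det g=1$, Liouville's theorem shows that the factors are unimodular.

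We shall also use the following fact.

\smallskip
(R) \emph{Let $D,D^*\in\mathcal W$ be unimodular and of the form (\ref{D}), with coefficients $p$ and $p^*$. If $D^*D^{-1}$ or $D^{-1}D^*$ lies in $\mathcal W_+$, then $D^*=D$.}
\smallskip

Indeed, by Liouville's theorem the product equals $I+(p^*-p)E$. Multiplication by this matrix on either side does not change the $(1,2)$ entry. Hence $p^*=p$.

Let $\hat\Psi$ be the normalized fundamental matrix for the given solution, and let $\mathcal U,\mathcal V,\mathcal S$ refer to this solution. Then $\hat\Psi$ is a smooth $\mathcal W$-valued function of $(x,t)$, and it is entire in $\lambda$ at $t=0$.

\emph{Step 1: the KdV solution.} For small $t$, the matrix $\hat\Psi(x,t)\hat\Psi(x,0)^{-1}$ is near $I$, uniformly on $\mathcal I$. So there is a smooth unimodular
$$C=I+C_1\lambda^{-1}+\cdots\in I+\mathcal W_-,\qquad C_1=\begin{pmatrix}\alpha&\beta\\ *&-\alpha\end{pmatrix},$$
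with $C=I$ at $t=0$ and $Z=C\hat\Psi\in\mathcal W_+$. The matrix $Z_xZ^{-1}=C_xC^{-1}+C\mathcal UC^{-1}$ lies in $\mathcal W_+$, so it equals its polynomial part:
$$Z_xZ^{-1}=\mathcal U-[C_1,E]=\begin{pmatrix}-\beta&1\\-\lambda-\bar u+2\alpha&\beta\end{pmatrix}.$$
The coefficient of $\lambda^{-1}$ in its $(1,2)$ entry must vanish, which gives $\beta_x+2\alpha+\beta^2=0$. It follows that
$$\Psi=(I-\beta E)Z$$
satisfies the $x$-equation with potential $u=\bar u+2\beta_x$.

In the same way $\Psi_t\Psi^{-1}$ is a traceless polynomial in $\lambda$. Its $(1,2)$ entry is the polynomial part of $(C\mathcal VC^{-1})_{12}$, since the terms containing $C_t$ and $\mathcal S$ contribute $O(\lambda^{-1})$ to this entry. We have
\begin{align*}
(C\mathcal VC^{-1})_{12}&=C_{11}^2\mathcal V_{12}-2C_{11}C_{12}\mathcal V_{11}-C_{12}^2\mathcal V_{21}\\
&=4\lambda-2\bar u+8\alpha+4\beta^2+O(\lambda^{-1})=4\lambda-2u+O(\lambda^{-1}).
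\end{align*}
So the entries $\psi$ of the first row of $\Psi$ satisfy $\psi_t=\delta\psi+(4\lambda-2u)\psi_x$ for some function $\delta$. The trace of $\Psi_t\Psi^{-1}$ is then $2\delta-2u_x$, so $\delta=u_x$. Thus $u$ solves the KdV equation and $\Psi$ is its normalized fundamental matrix. Moreover
$$\hat\Psi=D^*\Psi,\qquad D^*=C^{-1}(I+\beta E),$$
and $D^*$ has the form (\ref{D}) with $p^*=\beta$.

\emph{Step 2: the $2N$ functions.} For small $t$, factor $\hat\Psi(0,t)=H_0(t)G(t)$ with $H_0\in\mathcal W_+$, $G\in I+\mathcal W_-$ and $G(0)=I$. Define
$$c_j(t)=H_0(t,\lambda_j(t))^{-1}y_j(0,t).$$
At $x=0$ we have
$$G_tG^{-1}=H_0^{-1}(\mathcal V+\mathcal S)H_0-H_0^{-1}H_{0,t}.$$
The left-hand side lies in $\mathcal W_-$. By (\ref{S}) and $H_0^TJH_0=J$, the right-hand side differs from $M$ by an element of $\mathcal W_+$. So $G$ solves (\ref{G}).

The matrix $H^*=\hat\Psi G^{-1}$ solves the $x$-equation and equals $H_0$ at $x=0$. Hence $H^*\in\mathcal W_+$ and $y_j=H^*(\lambda_j)c_j$ for all $x$.

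\emph{Step 3: identification.} Decrease $T$ so that the data $(u,a,b)$ just found are regular. Let $D$ and $H$ be the matrices that Lemma \ref{L2} associates with them. Then $D\Psi=HG$ and $D^*\Psi=H^*G$, with the same $\Psi$ and $G$. So $D^*D^{-1}=H^*H^{-1}\in\mathcal W_+$.

By (R), $D^*=D$, and hence $\beta=p$ and $H^*=H$. Therefore $\bar u=u-2p_x$ and $y_j=H(\lambda_j)c_j$. By Lemma \ref{L2}, the given solution is (\ref{main}).

\emph{Step 4: uniqueness.} Suppose that two sets of regular data give the same solution. By Lemma \ref{L2}, $D\Psi=D'\Psi'$ and $HG=H'G'$. By (R), $D=D'$, so $u=\bar u+2p_x=u'$. By Liouville's theorem $G=G'$ and $H=H'$, so $c_j=H(\lambda_j)^{-1}y_j=c_j'$. If the solution and the $\lambda_j$ are real, the conjugate data give the same solution, so the data are real. $\square$

\medskip
The construction can be restarted at any time, and negative times follow from the symmetry $(x,t)\mapsto(-x,-t)$.

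It also contains a B\"acklund transformation from degree $n$ to degree $n+N$. Represent a solution of degree $n$ by Theorem \ref{T2}, and append $N$ further pairs $c_j(t)$. When the new pairs vanish, so do the new components of $F$, and the original solution is recovered.

\medskip
\textbf{3.2 Comparison with finite Darboux transformations.}
Let the $\lambda_j$ be distinct constants. For a solution $u,\varphi_1,\dots,\varphi_N$ of (\ref{kdves}), define the \emph{twists}
\begin{equation}\label{nu}
\nu_j=W\bigl(\varphi_j,\varphi_{j,t}-A_0(\lambda_j,u)\varphi_j\bigr)-\varphi_j^2\sum_k\varphi_k^2
+\sum_{k\ne j}\frac{W(\varphi_j,\varphi_k)^2}{\lambda_k-\lambda_j}.
\end{equation}

\begin{theorem}\label{T3}
(i) For the solution (\ref{main}) with regular data,
$$\nu_j=a_jb_j'-a_j'b_j+\sum_{k\ne j}\frac{(a_jb_k-a_kb_j)^2}{\lambda_k-\lambda_j}.$$
For small $t$, the $\nu_j$ can be any prescribed functions of $t$.

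(ii) Every solution obtained from a KdV solution by the $N$-times repeated GBDT of \cite{ZSX} has $\nu_1=\dots=\nu_N=0$.

(iii) A real solution with $N=1$, $\lambda_1$ real and $\nu_1(0)\ne0$ cannot be obtained from a KdV solution by any Darboux matrix that is rational in $\lambda$.
\end{theorem}

\textbf{Proof.} (i) Lemma \ref{L2} gives $H_t=(\mathcal V+\mathcal S)H-HM$. Multiply by $y_j^TJ$ on the left and by $c_j$ on the right. The terms with a pole at $\lambda_j$ vanish, because $y_j^TJy_j=c_j^TJc_j=0$. Let $\lambda\to\lambda_j$ and use $y_j^TJH(\lambda_j)=c_j^TJ$. We get
$$y_j^TJH_t(\lambda_j)c_j=W(\bar\varphi_j,A_0\bar\varphi_j)+\bar\varphi_j^2\sum_k\bar\varphi_k^2
+\sum_{k\ne j}\frac{(c_j^TJc_k)^2-W(\bar\varphi_j,\bar\varphi_k)^2}{\lambda_k-\lambda_j}.$$
Since $y_j=H(\lambda_j)c_j$, the left-hand side equals $W(\bar\varphi_j,\bar\varphi_{j,t})-c_j^TJc_j'$. This proves the formula. To prescribe the $\nu_j$, put $a_j=1$ and solve the resulting ordinary differential equations for the $b_j$.

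(ii) The transformation of \cite{ZSX} is (\ref{def}) with $\mathcal H=\mathbb C^N$, $\Lambda=\mathrm{diag}(\lambda_j)$, $F=(f_1,\dots,f_N)^T$ and
$$\Omega_{jk}=-e_j(t)\delta_{jk}-\omega(f_j,f_k).$$
Here $\omega(f_j,f_k)=W(f_j,f_k)/(\lambda_j-\lambda_k)$, taken as a limit when $j=k$. By Cramer's rule its sources are $\varphi_j=-\sqrt{e_j'}\,\Phi_j$.

For constant $e_j$ the equations (\ref{node}) hold. Put $\Gamma=\Omega^{-1}$. For variable $e_j$, Lemma \ref{L1} and (\ref{inv}) then give
$$\Phi_{j,t}-A_0\Phi_j=\sum_k\Gamma_{jk}e_k'\Phi_k,\qquad
(\lambda_k-\lambda_j)\Gamma_{jk}=-W(\Phi_j,\Phi_k),$$
and $\partial_x\Gamma_{jk}=\Phi_j\Phi_k$. So the first term of (\ref{nu}) equals
$$\sum_ke_j'e_k'\bigl[\Gamma_{jk}W(\Phi_j,\Phi_k)+\Phi_j^2\Phi_k^2\bigr],$$
which cancels the other two.

(iii) Represent the solution by Theorem \ref{T2}, and write $\Lambda=\lambda_1+V$. The kernel of $V$ is
$$b(s)a(\xi)-a(s)b(\xi)=(s-\xi)\bigl(\nu_1(0)+O(t)\bigr),\qquad0\le\xi<s\le t .$$
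For small $t$ it has constant sign. By (\ref{def}) and (\ref{D0}),
$$G_{12}=\la a,(\Lambda-\lambda)^{-1}a\ra=\sum_{n\ge0}\frac{(-1)^n\la a,V^na\ra}{(\lambda_1-\lambda)^{n+1}},\qquad
G_{21}=-\la b,(\Lambda-\lambda)^{-1}b\ra .$$
One of $a(0),b(0)$ is nonzero. So for small $t>0$, one of these two series has all its coefficients nonzero. Thus $G$ has an essential singularity at $\lambda_1$, and so does $\hat\Psi=HG$. A Darboux matrix rational in $\lambda$, applied to an entire $\Psi$, would make $\hat\Psi$ meromorphic. $\square$

\medskip
Nonzero twist occurs even among bounded elementary solutions. For $\lambda_1=0$, take
$$u=2\kappa^2\,\mathrm{sech}^2\theta,\qquad\varphi_1=\eta\tanh\theta,\qquad
\theta=\kappa x-(4\kappa^3-\eta^2/\kappa)t,$$
with real constants $\kappa>0$ and $\eta\ne0$. This solution was found in \cite{LYZ} from a seed that already carries a source. Letting $x\to\infty$ in (\ref{nu}) gives $\nu_1=-\eta^4$. So no rational Darboux matrix produces it from the KdV equation, whereas (\ref{main}) does.

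\section{Positon and negaton solutions}

We now take $u=0$, $\mathcal I=\mathbb R$, $N=1$, a real constant $\lambda_1\ne0$, and real $a,b$. Then
$$\psi_1=\cos\bigl(\sqrt\lambda\,(x+4\lambda t)\bigr),\qquad
\psi_2=\lambda^{-1/2}\sin\bigl(\sqrt\lambda\,(x+4\lambda t)\bigr).$$
As in \cite{ZSX}, we speak of positons for $\lambda_1>0$ and of negatons for $\lambda_1<0$. Again we write $\Lambda=\lambda_1+V$.

\medskip
\textbf{4.1 Solutions without twist.}
Let $(a,b)=\gamma(s)(a_0,b_0)$ with constants $a_0,b_0$. Then $V=0$ and $F=\gamma f$, where $f=a_0\psi_1+b_0\psi_2$ at $\lambda=\lambda_1$. The operator $K$ has rank at most one. Choose the constant in $\omega(f,f)$ so that it vanishes at the origin, and put $e(t)=-1/\int_0^t\gamma^2ds$. Then (\ref{main}) becomes
$$\bar u=2\partial_x^2\ln[e+\omega(f,f)],\qquad\bar\varphi_1=\pm\frac{\sqrt{e'}\,f}{e+\omega(f,f)} .$$
These are the one-positon and one-negaton formulas of \cite{ZSX}. Since $\omega(f,f)$ is increasing in $x$, there is at most one real pole.

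\medskip
\textbf{4.2 Solutions with twist.}
The simplest choice is $a=1$, $b=\nu s$, which has constant twist $\nu$. Here $V$ is $\nu$ times double integration, and
$$F(x,t;s)=\sum_{n\ge0}\frac{(\nu s^2)^n}{n!\,(2n)!}
\Bigl[\partial_\lambda^n\psi_1+\frac{\nu s}{2n+1}\,\partial_\lambda^n\psi_2\Bigr]_{\lambda=\lambda_1}.$$
All $\lambda$-derivatives of the seed eigenfunctions enter. The positons and negatons of finite order in \cite{Mat,RSK} use only finitely many. The following theorem shows the effect on the poles.

\begin{theorem}\label{T4}
Suppose that $ab'-a'b\ne0$ at $s=0$. Then for every $t\in(0,T]$ the function $\bar u(\cdot,t)$ has infinitely many real double poles. They form a sequence that is bounded below and tends to $+\infty$.
\end{theorem}

\textbf{Proof.} Fix $\sigma=t>0$. The function $\tau$ is entire in $x$, and its isolated zeros are the double poles of $\bar u$. On the real space $L^2(0,\sigma)$, the operator $\Omega(x)$ is a compact self-adjoint perturbation of $I$. With $g_v(x)=\la v,F(x,t)\ra$ we have
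\begin{equation}\label{mono}
\la v,\Omega(x)v\ra=\la v,\Omega(0)v\ra-\int_0^xg_v^2\,dx .
\end{equation}

Choose $\kappa$ with $\kappa^2=\lambda_1$ and $\mathrm{Re}(i\kappa)\ge0$. Put $k=\kappa(1+V/\lambda_1)^{1/2}=\kappa+Q$. Then $Q$ is the product of $V$ and an invertible operator commuting with $V$. The kernel of $V$ is $O(s-\xi)$, so $\|V^n\|$ and $\|Q^n\|$ are at most $C^n/(2n)!$ for some constant $C$. By (\ref{F}),
$$F=e^{ikx}f_++e^{-ikx}f_-,\qquad f_\pm=\tfrac12e^{\pm4ik^3t}k^{-1}(ka\mp ib).$$

\emph{Step 1: if $g_v\in L^2(0,\infty)$, then $\la v,Q^nf_+\ra=0$ for all $n\ge0$.} The Laplace transform $\hat g(z)$ of $g_v$ is holomorphic for $\mathrm{Re}\,z>0$, and is $O((\mathrm{Re}\,z)^{-1/2})$ there. For large $\mathrm{Re}\,z$,
$$\hat g(z)=\la v,(z-ik)^{-1}f_+\ra+\la v,(z+ik)^{-1}f_-\ra .$$
By analytic continuation this holds for $\mathrm{Re}\,z>0$, $z\ne i\kappa$. The second term is bounded near $i\kappa$. With $z=i\kappa+1/w$, the first term is $wh(w)$, where
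$$h(w)=\sum_{n\ge0}(iw)^n\la v,Q^nf_+\ra$$
is entire of order at most $1/2$. On the rays $\arg w=\pm\pi/4$ the bound on $\hat g$ gives $h(w)=O(|w|^{-1/2})$ as $w\to\infty$. The two sectors between these rays have openings less than $2\pi$. By the Phragm\'en--Lindel\"of theorem $h$ is bounded, so $h=0$.

\emph{Step 2: the vectors $Q^nf_+$ span an infinite-dimensional space.} Otherwise, since $Q$ is quasinilpotent, $Q^nf_+=0$ for some $n$. Then $V^n(ka-ib)=0$.

Choose $\varepsilon\in(0,\sigma]$ so that $ab'-a'b\ne0$ on $[0,\varepsilon]$. For continuous $g$ we have
$$Vg=b\int_0^sag-a\int_0^sbg,\qquad(Vg)'=b'\int_0^sag-a'\int_0^sbg .$$
So $V$ is injective on $C[0,\varepsilon]$, and $\kappa a-ib+Qa=0$ on this interval. The same formulas show that $Qa$ and its derivative vanish at $s=0$. Hence $\kappa a-ib$ and its derivative vanish there too. This contradicts $ab'-a'b\ne0$.

\emph{Step 3: there are infinitely many zeros.} Let $\mu_1(x)\le\mu_2(x)\le\cdots$ be the min-max values of $\Omega(x)$. They are continuous, and nonincreasing by (\ref{mono}). For each $x$ only finitely many are nonpositive, and $\tau=0$ exactly when one of them vanishes.

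By Step 2, for each $n$ there is a real $n$-dimensional subspace on which the map $v\mapsto(\la v,Q^jf_+\ra)_{j\ge0}$ is injective. By Step 1, $\int_0^xg_v^2\to\infty$ for each $v$ in its unit sphere. By monotonicity and compactness, the divergence is uniform. So $\mu_n(x)\to-\infty$ as $x\to+\infty$.

For all large $n$ we have $\mu_n(0)>0$, so $\mu_n$ has a zero $x_n>0$. Since only finitely many $\mu_n$ are nonpositive at any one point, $x_n\to+\infty$.

\emph{Step 4: each $\mu_n$ vanishes at most once.} Suppose $\mu_n(x')=\mu_n(x'')=0$ with $x'<x''$. Take $v\ne0$ in the span of the first $n$ eigenvectors of $\Omega(x')$, orthogonal to the first $n-1$ eigenvectors of $\Omega(x'')$. Then
$$0\le\la v,\Omega(x'')v\ra\le\la v,\Omega(x')v\ra\le0,$$
so $g_v=0$ on $[x',x'']$.

With $\sigma$ held fixed, $\la v,F(x,t)\ra$ is entire in $(x,t)$ and solves $g_t=-4g_{xxx}$. It therefore vanishes identically. Then (\ref{K}) gives $\la v,Kv\ra=0$, so $\la v,\Omega(x')v\ra=\|v\|^2>0$. This is a contradiction.

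It follows that each half-line $(-\infty,x]$ contains only finitely many zeros of $\tau$. $\square$

\section{Conclusions}

Replacing the constant spectral matrix of the binary Darboux transformation by a Volterra operator on $[0,t]$ raises the number of arbitrary functions from $N$ to $2N$, and allows the spectral parameters to move. By Theorem \ref{T2}, no further enlargement is possible for smooth local solutions. The additional freedom is measured by the twists, and it produces positons and negatons with infinitely many poles.

Because the $\lambda_j$ may coincide, the result also covers the KdV6 equation \cite{KKSST}, whose relation to the KdVES is known from \cite{YZ}:
$$u_t+6uu_x+u_{xxx}+2w_x=0,\qquad w_{xxx}+4uw_x+2u_xw=0 .$$
For a real solution, $w=\chi^TP(t)\chi$, where $\chi=(\chi_1,\chi_2)^T$ is a real basis of solutions of $\chi_{xx}+u\chi=0$ and $P$ is real symmetric. Write $P=(P+cI)-cI$ with a large constant $c$, and take the square root of $P+cI$. This expresses $w$ as a sum of four squares of smooth complex solutions. So every real smooth solution of KdV6 is locally given by (\ref{main}) with $N=4$ and $\lambda_j=0$.

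Theorem \ref{T2} is local in time and concerns compact $x$-intervals. We have not determined which data give solutions that are regular on the whole line for all time.

\end{document}
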